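\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Beliaev damping beyond the golden rule in atomic Fermi superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At zero temperature a phonon on a convex acoustic branch decays at a rate proportional to $k^5$. Existing calculations of the first correction, of order $k^7$, rely on Fermi's golden rule. We show that two-loop processes among nearly parallel phonons contribute at the same order, and we obtain the complete $k^7$ term for any three-dimensional Galilean superfluid with short-range interactions. It is fixed by the equation of state, the curvature $\gamma$ of the branch and the density derivative of $\gamma$, and it contains a new positive part proportional to $1/\gamma$. The calculation rests on an all-orders identity for the small-angle diagrams, which also gives the $1/\gamma^2$ part of the $k^9$ term, at three loops. We apply the result to the BCS-BEC crossover. At unitarity, with the curvature predicted by the Gaussian theory, the new term is about three times the golden-rule correction and has the opposite sign.
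\end{abstract}

\maketitle

\section{Introduction}

Liquid $^4$He, atomic Bose condensates and paired Fermi gases differ greatly at the microscopic level, but their lowest excitations are in each case phonons. Quantum hydrodynamics \cite{LK} describes these phonons and their interactions in terms of a few macroscopic quantities, however strongly the atoms interact.

The phonon lifetime is a basic prediction of this theory. At $T=0$, if the dispersion bends upwards, a phonon splits into two at a rate proportional to $k^5$ \cite{beliaev,LP}. This Beliaev decay has been seen in atomic condensates \cite{hodby,katz}, and its derivation for the weakly interacting Bose gas has recently been revisited \cite{DLN,DP}.

Bighin, Salasnich, Marchetti and Toigo \cite{BSMT} went beyond the $k^5$ law by keeping the curvature of the branch in the kinematics of the decay. Kurkjian, Castin and Sinatra \cite{KCS} pointed out that the decay amplitude must be corrected at the same order. They did so for the unitary Fermi gas, using the effective theory of Son and Wingate \cite{SW}, and obtained a $k^7$ term. Both works use the golden rule, in line with the usual counting in which a loop costs a factor $k^4$ \cite{SW}. That counting is known to fail near the mass shell \cite{EM}. In particular, Castin, Serafin and Sinatra \cite{CSS} estimated the small-angle diagrams of every order, and concluded that in three dimensions the golden rule is exact at leading order. To our knowledge the correction due to these diagrams has not been calculated.

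Here we calculate it. We first find the golden-rule part of the $k^7$ term for an arbitrary superfluid. We then show that the imaginary part of all small-angle diagrams follows from a single complex shift of the dispersion. This gives the missing two-loop part of the $k^7$ term and the most singular part of the $k^9$ term. We work throughout within the perturbative expansion of the low-energy effective theory.

We then turn to the attractive Fermi gas. Near unitarity its acoustic branch is almost straight, so the new term is especially important.

\section{Beliaev damping: the golden rule with gradient terms}

We consider a uniform, isotropic, Galilean superfluid at $T=0$, with short-range interactions and no gapless excitation other than the phonon. Its mass density is $\rho=mn$, and we set $\hbar=1$ until the final result. The dispersion is
\begin{equation}
\omega_k=ck+\alpha k^3+\beta(k)k^5+\dots,\quad
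\nu\equiv\frac{\alpha}{c}=\frac{\gamma}{8m^2c^2},
\label{disp}
\end{equation}
where $\beta(k)$ varies logarithmically \cite{EM}. We assume $\gamma>0$ and define
\begin{equation}
G=1+\frac{\dd\ln c}{\dd\ln\rho},\qquad \lambda=\frac{G^2}{16\pi^2\rho}.
\end{equation}
The decay rate $\Gamma$ is $-2$ times the imaginary part of the pole of the phonon propagator. Its leading term is \cite{LP}
\begin{equation}
\Gamma_0(k)=\frac{G^2k^5}{240\pi\rho}=\frac{\pi\lambda}{15}\,k^5 .
\label{G0}
\end{equation}

Galilean invariance lets the irrotational velocity $\mathbf v$ enter the internal energy only through its gradients, and time reversal makes the energy even in $\mathbf v$. Up to integrations by parts, the most general Hamiltonian to second order in gradients is therefore
\begin{align}
H=\int\dd^3r\Big[&\tfrac12\rho v^2+e(\rho)+\tfrac12K(\rho)(\nabla\rho)^2\nonumber\\
&+\tfrac12A(\rho)(\nabla\!\cdot\!\mathbf v)^2+\tfrac12B(\rho)(\partial_iv_j)^2\Big].
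\label{H}
\end{align}
This is the Hamiltonian form of the theory of Ref.~\cite{SW}. The model of Ref.~\cite{BSMT} has $A=B=0$ and $K=\gamma/(4m^2\rho)$ with constant $\gamma$.

Let primes denote $\dd/\dd\rho$, and put $a=K/e''$ and $b=(A+B)/\rho$. The quadratic part of $H$ gives $c^2=\rho e''$ and $\nu=(a+b)/2$. In a volume $V$, a phonon $\mathbf k$ carries a density amplitude $R_k/\sqrt V$ and a velocity amplitude $U_k\hat{\mathbf k}/\sqrt V$, with
\begin{equation}
R_k^2=\frac{\omega_k}{2e''(1+ak^2)},\qquad U_k^2=\frac{\omega_k}{2\rho(1+bk^2)} .
\end{equation}

Consider the decay $\mathbf p\to\mathbf q+\mathbf r$, and let $\kappa$ be the component of $\mathbf q$ transverse to $\mathbf p$. At lowest order, energy conservation reads $c\kappa^2p/(2qr)=3\alpha pqr$. The three angles between the wave vectors are then
\begin{equation}
\vartheta_{pq}^2=6\nu r^2,\quad \vartheta_{pr}^2=6\nu q^2,\quad \vartheta_{qr}^2=6\nu p^2 .
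\label{angles}
\end{equation}
With $s=(p^2+q^2+r^2)/2$, the cubic part of $H$ has the matrix element $\mathcal M/\sqrt V$, where
\begin{align}
\mathcal M={}&(e'''+K's)R_pR_qR_r+(A'+B')Ns\nonumber\\
&+\sum_{\rm cyclic}R_pU_qU_r\cos\vartheta_{qr},
\end{align}
and $N^2=\omega_p\omega_q\omega_r/(8\rho c^2)$. The gradient vertices have been evaluated for parallel momenta, which is enough at this order. We now use
\begin{align*}
R_pR_qR_r&=N(\rho/e'')(1-as),\\
\textstyle\sum R_pU_qU_r\cos\vartheta_{qr}&=N[3-(a+2b)s-6\nu s],\\
\rho e'''/e''&=2G-3,\\
\rho K'/e''&=\rho a'+(2G-3)a,\\
A'+B'&=\rho b'+b .
\end{align*}
In the sum, $a$ and $b$ appear only through $a+b=2\nu$:
\begin{equation}
\mathcal M=2N\left[G+(\rho\nu'-4\nu)s+O(p^4)\right].
\label{M}
\end{equation}
The on-shell amplitude is thus fixed by the dispersion and its density dependence.

Equation~(\ref{M}) can be checked for $r\to0$. A soft phonon shifts $\omega_p$ by $R_r\partial_\rho\omega_p+U_rp\cos\vartheta_{pr}$ \cite{LK}. By Eq.~(\ref{angles}) this equals $(R_r\omega_p/\rho)[G+(\rho\nu'-4\nu)p^2]$, as it should.

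In terms of the moduli $q$ and $r$, the golden rule is
\begin{equation}
\Gamma_{\rm GR}=\frac{1}{4\pi p}\int q\,\dd q\;r\,\dd r\;\mathcal M^2\,\delta(\omega_p-\omega_q-\omega_r).
\end{equation}
We change variables to $\tilde k=\omega_k/c$, for which $k\,\dd k=\tilde k(1-4\nu\tilde k^2)\dd\tilde k$. With $\tilde r=\tilde p-\tilde q$ we get
\begin{align}
\Gamma_{\rm GR}=\frac{G^2\tilde p}{8\pi\rho p}\int_0^{\tilde p}\!\dd\tilde q\,\tilde q^2\tilde r^2
\Big[&1-4\nu(\tilde q^2+\tilde r^2)\nonumber\\
&+\frac{2s}{G}(\rho\nu'-4\nu)\Big].
\end{align}
For $q+r=p$ one has $s=p^2-qr$, and averages with the weight $30q^2r^2/p^5$ are
\begin{equation}
\langle q^2+r^2\rangle=\tfrac47p^2,\quad\langle s\rangle=\tfrac{11}{14}p^2,\quad\langle s^2\rangle=\tfrac{13}{21}p^4 .
\label{avg}
\end{equation}
Since $\tilde p^6/p=p^5(1+6\nu p^2)$, we find
\begin{equation}
\frac{\Gamma_{\rm GR}}{\Gamma_0}=1+\left[\frac{26}{7}\nu+\frac{11}{7}\,\frac{\rho\nu'-4\nu}{G}\right]p^2+O(p^4).
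\label{GR}
\end{equation}

\section{Beliaev damping: beyond the golden rule}

We first identify the diagrams that compete with Eq.~(\ref{GR}). Power divergences only renormalize the coefficient functions of the effective theory, so $c$, $G$ and $\nu$ take their physical values. A loop with momenta of order $p$ at generic angles costs $p^4/(\rho c)$, and a larger contribution requires small energy denominators. An intermediate state with phonons $k_i$ at angles $\vartheta_i$ to $\mathbf p$ has the denominator
\begin{equation}
\alpha\Big(p^3-\sum_ik_i^3\Big)-c\sum_ik_i(1-\cos\vartheta_i).
\end{equation}
It is small only if every phonon is soft or nearly parallel to $\mathbf p$.

In the parallel region $\vartheta^2\sim\nu p^2$. An extra loop brings a phase space $\nu p^5$, a squared vertex $cp^3/\rho$ and two denominators $\alpha p^3$. As in Ref.~\cite{CSS}, the expansion parameter is therefore
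\begin{equation}
x=\lambda p^2/\alpha .
\end{equation}
It is of order $p^2$, like the correction in Eq.~(\ref{GR}).

A soft phonon, $k\ll p$, brings instead the factor
\[
\frac{k^3\vartheta^2\;cp^2k/\rho}{[ck(\vartheta^2+\nu p^2)]^2}\lesssim x\,\frac{k^2}{p^2},
\]
so soft phonons only supply convergent endpoints of the integrals. Four-phonon vertices and nonresonant cubic terms are smaller by a factor $\nu p^2$ than an exchange through a small denominator. Gradient corrections to the vertex also cost $p^2$.

Through relative order $p^2$ we must thus add to Eq.~(\ref{GR}) only the two-loop diagrams of the small-angle Hamiltonian
\begin{align}
H_c={}&\sum_{\mathbf k}\Big[\frac{c\kappa^2}{2k}+\varepsilon(k)\Big]b^\dagger_{\mathbf k}b_{\mathbf k}\nonumber\\
&+\frac{g}{2\sqrt V}\sum_{\mathbf q,\mathbf r}\sqrt{qr(q+r)}\,\big(b^\dagger_{\mathbf q}b^\dagger_{\mathbf r}b_{\mathbf q+\mathbf r}+{\rm h.c.}\big).
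\label{Hc}
\end{align}
From here on $k>0$ and $\bm\kappa$ are the longitudinal and transverse components of $\mathbf k$. We have dropped the conserved term $ck$, and $g^2=cG^2/(2\rho)=8\pi^2c\lambda$. For $\varepsilon=\alpha k^3$, Eq.~(\ref{Hc}) is a quantized Kadomtsev-Petviashvili Hamiltonian \cite{KP}. As in infinite-momentum perturbation theory \cite{weinberg}, it has no vacuum diagrams. We allow any real $\varepsilon$ for which
\begin{equation}
\Delta(q,r)\equiv\varepsilon(q+r)-\varepsilon(q)-\varepsilon(r)>0\quad(q+r\le p).
\label{conv}
\end{equation}

The pole is at $E=\varepsilon(p)+z$ with $z=\Sigma(p,z)$, where the self-energy $\Sigma$ is a sum of time-ordered diagrams. The $j$th intermediate state contributes $1/(z+\Delta_j-Q_j)$. Here $\Delta_j=\varepsilon(p)-\sum_i\varepsilon(k_i)$ is positive by Eq.~(\ref{conv}), and $Q_j=\sum_ic\kappa_i^2/(2k_i)\ge0$. The vertices do not depend on the transverse momenta.

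The one-loop diagram is the bubble. Let $W=c\kappa^2p/(2qr)$ be the relative transverse energy of the pair, with $r=p-q$. For ${\rm Im}\,z>0$,
\begin{align}
\Sigma_1(p,z)&=\lambda\int_0^p\dd q\,q^2r^2\int_0^{\Lambda}\frac{\dd W}{z+\Delta-W}\nonumber\\
&=-\frac{\ii}{2}\Gamma_0(p)+\lambda\int_0^p\dd q\,q^2r^2\ln\frac{z+\Delta}{\Lambda},
\label{bubble}
\end{align}
up to terms that vanish for large $\Lambda$. We cut off $\kappa$ at $\kappa_0$, so that $\Lambda=c\kappa_0^2p/(2qr)$. A change of $\kappa_0$ is compensated by a real $k^5$ term in $\varepsilon$.

No other transverse integral diverges. A connected subdiagram with $L$ loops and $n_e\ge2$ external lines has $2L-2+n_e$ vertices, and so spans at least $2L-3+n_e$ denominators. Its degree of divergence in $\kappa^2$ is at most $3-n_e-L$. This is negative except for a bubble whose two vertices are consecutive in time.

In an arbitrary diagram we integrate these bubbles first. A bubble on a line $k$ of the state $j$ gives $\Sigma_1(k,z+\Delta_j-Q_j)$, which we split as in Eq.~(\ref{bubble}). The first piece is the constant $-\ii\Gamma_0(k)/2$. Summed over all positions, it amounts exactly to replacing $\varepsilon(k)$ by $\varepsilon(k)-\ii\Gamma_0(k)/2$ on every line, including the initial one.

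What remains, at fixed longitudinal momenta, is a convergent transverse integral. Its integrand is a product of inverse powers and logarithms of quantities $z+\Delta-Q$, with $\Delta>0$ and $Q\ge0$. We rotate the overall scale of the transverse momenta, $Q\to e^{-\ii\varphi}Q$, from $\varphi=0$ to $\varphi=\pi$. No singularity is crossed, because
\begin{equation}
{\rm Im}\,(z+\Delta-e^{-\ii\varphi}Q)={\rm Im}\,z+Q\sin\varphi>0 .
\end{equation}
At $\varphi=\pi$ the measure has gained a factor $-1$ per loop. Every argument has become $z+\Delta+Q$, which is positive at $z=0$. The integral and its $z$ derivatives are therefore real there. In particular, resonant intermediate states produce no singularity that could spoil the counting above.

Let $F[\varepsilon]=\varepsilon+\lambda F_1+\lambda^2F_2+\dots$ be the series for the pole generated by these rotated diagrams, with the constants $-\ii\Gamma_0/2$ left out. It is real for real $\varepsilon$, and we have shown that
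\begin{equation}
E(p)=F\big[\varepsilon-\tfrac{\ii}{2}\Gamma_0\big](p).
\label{identity}
\end{equation}
This identity holds order by order in $\lambda$, before the remaining longitudinal integrals are done. We make no claim about convergence of the series.

Since $\Gamma_0$ is itself of order $\lambda$, Eq.~(\ref{identity}) gives
\begin{equation}
\Gamma=\Gamma_0+\lambda\,\delta F_1+\lambda^2\,\delta F_2+O(\lambda^4),
\label{series}
\end{equation}
where $\delta$ is the first variation along $\delta\varepsilon=\Gamma_0$. The rate at a given loop order thus needs only real diagrams with fewer loops. From $F_1=\int\dd q\,q^2r^2\ln(\Delta/\Lambda)$, the two-loop rate is
\begin{equation}
\Gamma^{(2)}=\lambda\int_0^p\dd q\,q^2r^2\,\frac{\Gamma_0(p)-\Gamma_0(q)-\Gamma_0(r)}{\varepsilon(p)-\varepsilon(q)-\varepsilon(r)} .
\label{two}
\end{equation}
It includes the decay into three phonons and the virtual corrections to the decay into two.

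We now take $\varepsilon=\alpha k^3+\beta k^5$. Using $p^5-q^5-r^5=5pqrs$, we have
\begin{equation}
\Delta=3\alpha pqr(1+\eta s),\qquad\eta=\frac{5\beta}{3\alpha}.
\end{equation}
Equations~(\ref{two}) and (\ref{avg}) then give
\begin{equation}
\frac{\Gamma^{(2)}}{\Gamma_0}=\frac{\lambda}{18\alpha}\Big\langle\frac{s}{1+\eta s}\Big\rangle
=\frac{11}{252}\,x-\frac{65}{1134}\,x\,\frac{\beta p^2}{\alpha}+\dots
\label{twoexp}
\end{equation}

The number $11/252$ can be checked diagram by diagram. The second-order shift of the pole has three parts.

(i) The term $\Sigma_1\partial_z\Sigma_1$, with $\partial_z\Sigma_1=x/18$, changes $\Gamma/\Gamma_0$ by $x/18$.

(ii) The bubble inserted on a daughter line is
\begin{align*}
2\lambda^2\!\int_0^p\!\dd q\,q^2r^2\!\int_0^q\!\dd k\,k^2(q-k)^2\\
\times\int_{-\infty}^{\Delta}\!\dd z\,\frac{\ln[-(z+d+\ii0)/\Lambda]}{(z+\ii0)^2},
\end{align*}
with $d=\Delta(k,q-k)$. The last integral has imaginary part $\pi/\Delta$, so this term changes $\Gamma/\Gamma_0$ by $-x/84$.

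(iii) The vertex diagram is real, as Eq.~(\ref{J}) of the Appendix displays explicitly.

The total is $1/18-1/84=11/252$, as required.

We now add Eqs.~(\ref{GR}) and (\ref{twoexp}), insert $\rho\nu'=[n\partial_n\gamma-2(G-1)\gamma]/(8m^2c^2)$, and restore $\hbar$:
\begin{widetext}
\begin{equation}
\Gamma(k)=\frac{\hbar G^2k^5}{240\pi\rho}\left[1+C\Big(\frac{\hbar k}{mc}\Big)^2+O(k^4)\right],\qquad
C=\frac{\gamma}{14}+\frac{11}{56G}\Big(n\frac{\partial\gamma}{\partial n}-2\gamma\Big)
+\frac{11\,G^2}{504\pi^2}\,\frac{(mc/\hbar)^3}{n\gamma}.
\label{main}
\end{equation}
\end{widetext}
The remainder may contain logarithms. Equation~(\ref{main}) is our main result. The first two terms of $C$ come from the golden rule. The last is the two-loop term, which is always positive and diverges as the branch straightens.

The same method gives the part of the next order that dominates at small curvature. By the counting above, a term of relative order $k^4$ can carry $\alpha^{-2}$ in only two ways: through the $\beta$ term of Eq.~(\ref{twoexp}), or through three loops of $H_c$. The Appendix evaluates $\delta F_2$, and the sum of the two contributions to $\Gamma/\Gamma_0$ is
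\begin{equation}
\frac{\lambda k^4}{\alpha^2}\left[-\frac{65}{1134}\,\beta(k)+\frac{1021}{1071630}\,\lambda\right].
\label{three}
\end{equation}
Here $\beta(k)$ is the physical coefficient in Eq.~(\ref{disp}), so the cutoff has dropped out. The other terms of relative order $k^4$ carry at most one inverse power of $\alpha$, and we have not calculated them. The expansion requires $\hbar k\ll mc$, $\lambda k^2\ll\alpha$ and $|\beta|k^2\ll\alpha$.

For a dilute Bose gas, $G=3/2$ and $\gamma=1$ at leading order, so $C=-4/21$. The two-loop term is then $(11/28)\sqrt{na_s^3/\pi}$, with $a_s$ the scattering length. It is small, of the same order as the beyond-mean-field shifts of $G$ and $\gamma$.

\section{Beliaev damping for an attractive Fermi gas}

Consider an unpolarized gas of spin-$1/2$ fermions with zero-range interactions, and let $y=1/(k_Fa_s)$ with $k_F=(3\pi^2n)^{1/3}$. Well below the pair-breaking threshold the phonon is the only excitation, and Eq.~(\ref{main}) applies wherever $\gamma(y)>0$.

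We write the energy per particle as $\frac35\epsilon_Ff(y)$ and use $n\partial_ny=-y/3$. With dots denoting $\dd/\dd y$ and $D=10f-6y\dot f+y^2\ddot f$, we have
\begin{equation}
\Big(\frac{mc}{\hbar k_F}\Big)^2=\frac{D}{30},\qquad G=\frac43-\frac{y\dot D}{6D}.
\end{equation}
The $k^7$ coefficient across the convex part of the crossover is therefore
\begin{equation}
C(y)=\frac{\gamma}{14}-\frac{11(6\gamma+y\dot\gamma)}{168\,G}+\frac{11\,G^2}{168\,\gamma}\Big(\frac{D}{30}\Big)^{3/2}.
\label{fermi}
\end{equation}
No Gaussian or mean-field approximation enters this relation. It links the linewidth to $f(y)$ and $\gamma(y)$, which can be measured separately.

In the BEC limit $\gamma\to1/4$, $G\to3/2$ and $D\to0$, so $C\to-1/21$. This is the Bose result for dimers of mass $2m$. On the other side, the Gaussian theory predicts that $\gamma$ vanishes at $y_c\simeq-0.14$ \cite{BSMT,concavity}. As $y$ decreases towards $y_c$, the golden-rule part of $C$ stays finite while the full coefficient tends to $+\infty$. The first correction to Beliaev's law must therefore change sign between the two ends of the convex region, provided that $\gamma$ does vanish at a finite $y$.

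At unitarity $f(0)=\xi$ is the Bertsch parameter, and
\begin{equation}
C(0)=-\frac{25}{112}\,\gamma+\frac{22}{189\,\gamma}\Big(\frac{\xi}{3}\Big)^{3/2}.
\label{unitary}
\end{equation}
The first term is the golden-rule correction, the quantity calculated in Ref.~\cite{KCS}. With the measured value $\xi=0.376$ \cite{ku}, the second term is $0.0052/\gamma$, and it is the larger of the two for $0<\gamma<0.15$.

The value of $\gamma$ at unitarity is not settled, and even its sign is debated \cite{biss,comment}. As an illustration we take the Gaussian value $\gamma\simeq0.084$ \cite{concavity}. Then
\begin{equation}
C(0)\simeq-0.019+0.061\simeq+0.04 .
\end{equation}
Using the mean-field value $\xi=0.59$ instead gives $C(0)\simeq+0.10$. In both cases the rate rises above the $k^5$ law, whereas the golden rule predicts that it falls below.

For $\xi=0.376$ the loop parameter is $x\simeq1.4(\hbar k/mc)^2$. By Eq.~(\ref{three}), the $\lambda^2$ term is only $0.022\,x$ times the two-loop term. The $\beta$ term has relative size $-(130/99)\beta k^2/\alpha$, so the useful range of Eq.~(\ref{unitary}) is limited mainly by the range over which the cubic term dominates the curvature.

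\section{Conclusions}

We have obtained the complete first correction to Beliaev's $k^5$ law in a three-dimensional superfluid at zero temperature. Its golden-rule part is fixed, at any interaction strength, by the dispersion and its density dependence. Its remaining part comes from two-loop small-angle diagrams and is inversely proportional to the curvature. To all orders, the small-angle diagrams give the damping through the replacement $\varepsilon\to\varepsilon-\ii\Gamma_0/2$ in a real functional. We used this to find the most singular part of the $k^9$ term as well.

In a Fermi gas the two-loop term is negligible deep in the BEC regime and dominant near the point where the branch changes convexity. At unitarity it reverses the sign of the correction if $0<\gamma<0.15$. The rest of the $k^9$ term, and the nonperturbative regime $\lambda k^2\gtrsim\alpha$, remain to be calculated.

\appendix*
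\section{The three-loop coefficient}

Let a three-phonon state have longitudinal momenta $k_1+k_2+k_3=p$, and put $k_{ij}=k_i+k_j$. We write $\Delta_1=\Delta(k_1,k_{23})$, $\Delta_3=\Delta(k_{12},k_3)$, $d=\Delta(k_1,k_2)$ and $\Delta_T=\Delta_3+d$. After the rotation, the bubble inserted on a daughter line involves
\[
-\int_{\Delta_3}^\infty\frac{\dd z}{z^2}\ln\frac{z+d}{\Lambda}=-\frac{\ln(d/\Lambda)}{\Delta_3}-h,
\]
where
\[
h=\frac{\ln(\Delta_T/d)}{\Delta_3}+\frac{\ln(\Delta_T/\Delta_3)}{d}.
\]
We combine the first piece with $\Sigma_1\partial_z\Sigma_1$. This gives $F_2=I_1+I_2+I_3$, with
\begin{align}
I_1&=\int\dd q\,q^2r^2\,\frac{F_1(p)-F_1(q)-F_1(r)}{\Delta(q,r)},\\
I_2&=-2\int\dd k_1\dd k_3\,(k_1k_2k_3k_{12})^2\,h,\\
I_3&=4\int\dd k_1\dd k_3\,(k_1k_2k_3)^2k_{12}k_{23}\,J .
\end{align}

The term $I_3$ is the vertex diagram $p\to(k_{12},k_3)\to(k_1,k_2,k_3)\to(k_1,k_{23})\to p$. Its four vertices give $g^4pk_1k_2k_3k_{12}k_{23}$. We rescale $\bm\kappa_1,\bm\kappa_3$ to $\mathbf P_1,\mathbf P_3$ so that the two-phonon transverse energies are $P_1^2$ and $P_3^2$. The three-phonon transverse energy is then $(P_1^2+P_3^2+2t\,\mathbf P_1\!\cdot\!\mathbf P_3)/(1-t^2)$, with $t^2=k_1k_3/(k_{12}k_{23})$. Exponentiating the three denominators and doing the Gaussian integrals gives $I_3$ with
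\begin{equation}
J=\int_0^\infty\!\!\frac{[(1+u_1)(1+u_3)-t^2]^{-1}\,\dd u_1\dd u_3}{u_1\Delta_1+u_3\Delta_3+(1-t^2)\Delta_T}.
\label{J}
\end{equation}

The variation $\delta\varepsilon=\Gamma_0$ is a variation of $\beta$. The three-loop part of $\Gamma/\Gamma_0$ is therefore $5\lambda^2\partial_\eta F_2/(3\alpha p^5)$, taken at $\eta=0$. We set $p=3\alpha=1$ in what follows.

\emph{The term $I_1$.} To first order in $\eta$,
\begin{equation}
F_1(k)=\frac{k^5}{30}\Big[\ln\frac{6\nu k^4}{\kappa_0^2}-\frac{47}{15}+\frac{11}{14}\eta k^2\Big].
\end{equation}
At $\eta=0$ this agrees with the one-loop self-energy of Ref.~\cite{EM}, so $H_c$ reproduces the physical logarithm in $\beta(k)$. We choose the subtraction point $\kappa_0$ so that $F_1(p)=0$ at $\eta=0$. Then $\beta=\beta(p)$ and $F_1(k)=\frac{2}{15}k^5\ln k+\frac{11}{420}\eta k^7$. Hence
\begin{align}
\partial_\eta I_1&=\int_0^1\!\dd q\,qr\Big[\tfrac{11}{420}(1-2q^7)+\tfrac{4}{15}(1-qr)q^5\ln q\Big]\nonumber\\
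&=\tfrac{11}{420}\cdot\tfrac{13}{90}-\tfrac4{15}\big(\tfrac1{49}-\tfrac2{64}+\tfrac2{81}-\tfrac1{100}\big)\nonumber\\
&=\frac{16411}{5953500}.
\end{align}

\emph{The term $I_2$.} Direct differentiation gives
\[
\Delta_3\frac{\partial h}{\partial\Delta_3}=-\frac{\ln(\Delta_T/d)}{\Delta_3},\qquad
d\,\frac{\partial h}{\partial d}=-\frac{\ln(\Delta_T/\Delta_3)}{d}.
\]
At $\eta=0$ we have $\Delta_T=k_{12}k_{13}k_{23}$. Using the symmetry $1\leftrightarrow2$,
\begin{equation}
\partial_\eta I_2=2\!\int\!\dd k_1\dd k_3\Big[2\mathcal A\ln\frac{k_{23}}{k_1}+\mathcal B\ln\frac{k_{23}^2}{k_3}\Big],
\end{equation}
where
\begin{align*}
\mathcal A&=k_1^2k_2^2k_3k_{12}(1-k_3k_{12}),\\
\mathcal B&=k_1k_2k_3^2k_{12}(k_{12}^2-k_1k_2).
\end{align*}
At fixed $k_1=k$, with $\bar k=1-k$,
\begin{align*}
\int\!\mathcal A\,\dd k_3&=\frac{k^3\bar k^4}{12}+\frac{k^2\bar k^5}{20}-\frac{k^4\bar k^5+k^3\bar k^6}{30}-\frac{k^2\bar k^7}{105},\\
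\int\!\mathcal B\,\dd k_3&=\frac{k^4\bar k^4}{12}+\frac{k^3\bar k^5}{15}+\frac{k^2\bar k^6}{30}+\frac{k\bar k^7}{105}.
\end{align*}
At fixed $k_3=k$, $\int\mathcal B\,\dd k_1=2k^2\bar k^6/15$. In terms of the harmonic numbers $H_i$,
\[
\int_0^1k^i\bar k^j\ln k\,\dd k=\frac{i!\,j!\,(H_i-H_{i+j+1})}{(i+j+1)!}.
\]
The integrals of $\mathcal A\ln(k_{23}/k_1)$, $\mathcal B\ln k_{23}$ and $\mathcal B\ln k_3$ are then $439/1764000$, $-1201/4762800$ and $-3349/4762800$. Therefore
\begin{equation}
\partial_\eta I_2=\frac{4147}{2976750}.
\end{equation}

\emph{The term $I_3$.} The logarithmic $\eta$ derivatives of $\Delta_1$, $\Delta_3$ and $\Delta_T$ are $s_1=1-k_1k_{23}$, $s_3=1-k_3k_{12}$ and $s_1-k_2k_3=s_3-k_1k_2$. After differentiating Eq.~(\ref{J}) we substitute
\[
1+u_1=\frac{k_3}{k_{23}}\Big(1+\frac{k_2}{v}\Big),\quad
1+u_3=\frac{k_1}{k_{12}}\Big(1+\frac{k_2}{w}\Big).
\]
The bracket in Eq.~(\ref{J}) becomes $t^2k_2(k_2+v+w)/(vw)$, and the denominator becomes $k_1k_2k_3(v+w)/(vw)$. With $\mu=k_1k_3$ we find
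\begin{equation}
\partial_\eta J=-\frac1\mu\int_0^{k_3}\!\!\dd v\int_0^{k_1}\!\!\dd w\,\frac{ws_1+vs_3-2k_2vw}{(k_2+v+w)(v+w)^2}.
\end{equation}
Next we put $v,w=\sigma(1\pm X)/2$ and $k_3-v,\,k_1-w=\tau(1\pm Y)/2$, so that $k_2=1-\sigma-\tau$. We let an overbar denote the uniform average over $X,Y\in[-1,1]$, and define $\chi=\sigma+\tau(1+XY)/2$. Since $k_{12}k_{23}=k_2+\mu$,
\begin{equation}
\partial_\eta I_3=-4\int\frac{\tau\,\dd\sigma\,\dd\tau}{1-\tau}\,k_2^2\;\overline{\mu(k_2+\mu)(1-\mu-k_2\chi)} .
\end{equation}
From $4\mu=(\sigma+\tau)^2-(\sigma X+\tau Y)^2$ we obtain
\begin{align*}
\overline{\mu}&=\tfrac16(\sigma^2+\tau^2)+\tfrac12\sigma\tau,\\
\overline{\mu^2}&=\tfrac1{30}(\sigma^4+\tau^4)+\tfrac16\sigma\tau(\sigma^2+\tau^2)+\tfrac13\sigma^2\tau^2,\\
\overline{\mu^3}&=\tfrac1{140}(\sigma^6+\tau^6)+\tfrac1{20}\sigma\tau(\sigma^4+\tau^4)\\
&\quad+\tfrac3{20}\sigma^2\tau^2(\sigma^2+\tau^2)+\tfrac14\sigma^3\tau^3,\\
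\overline{XY\mu}&=-\tfrac1{18}\sigma\tau,\\
\overline{XY\mu^2}&=-\tfrac1{90}\sigma\tau(\sigma^2+\tau^2)-\tfrac1{18}\sigma^2\tau^2 .
\end{align*}
The remaining integrals, over $\sigma,\tau,k_2\ge0$, are
\[
\int\frac{\tau\,\dd\sigma\,\dd\tau}{1-\tau}\,k_2^i\sigma^j\tau^l=\frac{i!\,j!\,(l+1)!}{(i+j+1)\,(i+j+l+2)!}.
\]
The six terms $k_2^3\mu$, $k_2^2\mu^2$, $k_2^3\mu^2$, $k_2^2\mu^3$, $k_2^4\chi\mu$ and $k_2^3\chi\mu^2$ give, in this order,
\begin{align}
\partial_\eta I_3&=-\tfrac{4}{10!}\big(2184+\tfrac{4512}{7}-\tfrac{1198}{7}-\tfrac{551}{7}-\tfrac{898}{3}-\tfrac{1483}{21}\big)\nonumber\\
&=-\frac{2899}{1190700}.
\end{align}

The three terms add up to $\partial_\eta F_2=1021/595350$, in units of $p^9/(3\alpha)$. The three-loop part of $\Gamma/\Gamma_0$ is thus $\frac59\cdot\frac{1021}{595350}\,x^2=\frac{1021}{1071630}\,x^2$, as stated in Eq.~(\ref{three}).

\begin{thebibliography}{99}
\bibitem{LK} L. D. Landau and I. M. Khalatnikov, Zh. Eksp. Teor. Fiz. \textbf{19}, 637 (1949).
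\bibitem{beliaev} S. T. Beliaev, Sov. Phys. JETP \textbf{7}, 299 (1958).
\bibitem{LP} E. M. Lifshitz and L. P. Pitaevskii, \textit{Statistical Physics, Part 2} (Pergamon, Oxford, 1980).
\bibitem{hodby} E. Hodby, O. M. Marag\`o, G. Hechenblaikner, and C. J. Foot, Phys. Rev. Lett. \textbf{86}, 2196 (2001).
\bibitem{katz} N. Katz, J. Steinhauer, R. Ozeri, and N. Davidson, Phys. Rev. Lett. \textbf{89}, 220401 (2002).
\bibitem{DLN} J. Derezi\'nski, B. Li, and M. Napi\'orkowski, arXiv:2310.20070.
\bibitem{DP} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701.
\bibitem{BSMT} G. Bighin, L. Salasnich, P. A. Marchetti, and F. Toigo, Phys. Rev. A \textbf{92}, 023638 (2015).
\bibitem{KCS} H. Kurkjian, Y. Castin, and A. Sinatra, Ann. Phys. (Berlin) \textbf{529}, 1600352 (2017); arXiv:1611.01954.
\bibitem{SW} D. T. Son and M. Wingate, Ann. Phys. (N.Y.) \textbf{321}, 197 (2006).
\bibitem{EM} M. A. Escobedo and C. Manuel, Phys. Rev. A \textbf{82}, 023614 (2010); arXiv:1004.2567.
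\bibitem{CSS} Y. Castin, A. Serafin, and A. Sinatra, arXiv:2307.12705.
\bibitem{KP} B. B. Kadomtsev and V. I. Petviashvili, Sov. Phys. Dokl. \textbf{15}, 539 (1970).
\bibitem{weinberg} S. Weinberg, Phys. Rev. \textbf{150}, 1313 (1966).
\bibitem{concavity} H. Kurkjian, Y. Castin, and A. Sinatra, Phys. Rev. A \textbf{93}, 013623 (2016).
\bibitem{ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science \textbf{335}, 563 (2012).
\bibitem{biss} H. Biss \textit{et al.}, Phys. Rev. Lett. \textbf{128}, 100401 (2022).
\bibitem{comment} Y. Castin, arXiv:2312.07994.
\end{thebibliography}

\end{document}
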